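\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ib}{\bar{\imath}}

\begin{document}

\title{A lower bound for the dimension of motivic multiple $T$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneko and Tsumura predicted that the multiple $T$-values of weight $k$ span a space of dimension at least $d_k$, where $d_k$ is Zagier's conjectural dimension for multiple zeta values. In this paper, we prove this inequality for motivic multiple $T$-values in every weight. More precisely, we give an explicit lower bound which grows at least like $1.36^k$, whereas $d_k=O(1.325^k)$. The bound respects the depth filtration. It is obtained from a free algebra of operators which comes from the depth-graded motivic Galois action.
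\end{abstract}
\maketitle

\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification}. 11M32.\\
\emph{Keywords:} Multiple $T$-values, multiple zeta values, mixed Tate motives.}

\section{Introduction}\label{int}

For positive integers $k_1,\dots,k_r$ with $k_r\geq 2$, the multiple $T$-value of Kaneko and Tsumura \cite{KT} is the series
\[
T(k_1,\dots,k_r)=2^r\sum_{\substack{0<n_1<\cdots<n_r\\ n_i\equiv i \bmod 2}}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
It has weight $k=k_1+\cdots+k_r$ and depth $r$. Put $\mathcal{T}_0=\Q$, and for $k\geq 1$ let $\mathcal{T}_k$ be the $\Q$-linear space spanned by the multiple $T$-values of weight $k$.

Multiple $T$-values are the convergent iterated integrals of the forms
\[
\frac{dt}{t},\qquad \frac{2\,dt}{1-t^2}
\]
from $0$ to $1$. Hence they obey the same shuffle product formula as multiple zeta values. They also obey the same duality, because $t\mapsto (1-t)/(1+t)$ exchanges the two forms up to sign. In particular, $\mathcal{T}_k$ is spanned by values of depth at most $k/2$.

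Zagier conjectured that the multiple zeta values of weight $k$ span a space of dimension $d_k$, where
\[
\sum_{k\geq 0}d_kt^k=\frac{1}{1-t^2-t^3}.
\]
Brown \cite{brown} proved this for motivic multiple zeta values. Deligne \cite{del} determined the motivic dimension for alternating multiple zeta values; see also Glanois \cite{gla}.

Hoffman's multiple $t$-values \cite{hoff} form another family of level two. Murakami \cite{mur} showed that their span contains all multiple zeta values, and Charlton \cite{charl} gave a Fibonacci lower bound for their motivic dimension.

Less is known about multiple $T$-values. Kaneko and Tsumura \cite{KT} obtained conjectural values of $\dim\mathcal{T}_k$ for $k\leq 15$ by numerical experiments, and Chapoton \cite{chap} proposed a continuation of their table. Xu and Zhao \cite{XZ} studied which individual motivic multiple $T$-values are motivic multiple zeta values. Section 5 of \cite{KT} contains the following prediction.

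\begin{conj}\label{kt}
For every $k\geq 0$, one has $\dim_{\Q}\mathcal{T}_k\geq d_k$.
\end{conj}

Like the lower bound in Zagier's conjecture, this is a linear independence statement for real numbers, and we treat its motivic form. Denote by $\mathcal{T}^{\m}_k$ the space spanned by the motivic multiple $T$-values of weight $k$ (Section \ref{mtv}). Products of depth one values only give a lower bound of the shape $e^{c\sqrt{k}}$ for its dimension. As far as we know, no exponential lower bound has appeared in the literature.

Put
\[
P(s,t)=\prod_{n\geq 1}\frac{1}{1-s^2t^{2n+2}},\qquad Q(s,t)=\prod_{n\geq 1}\frac{1}{1-s\,t^{2n+1}},
\]
and define integers $b_k$ by
\[
\sum_{k\geq 0}b_kt^k=\frac{1}{1-t^2}\cdot\frac{Q(1,t)}{2-P(1,t)}.
\]
In this paper, we prove the following result.

\begin{Thm}\label{main}
For every $k\geq 0$, one has
\[
\dim_{\Q}\mathcal{T}^{\m}_k\;\geq\; b_k\;\geq\;\sum_{0\leq j\leq k/4}d_{k-4j}\;\geq\; d_k.
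\]
Moreover, there is a constant $c>0$ such that $b_k\geq c\cdot 1.36^k$ for all $k\geq 2$.
\end{Thm}

Thus the motivic form of Conjecture \ref{kt} is true. Conjecture \ref{kt} itself follows if one assumes Grothendieck's period conjecture for mixed Tate motives over $\mathbb{Z}[\frac12]$. Since $d_k=O(1.325^k)$, the ratio $\dim\mathcal{T}^{\m}_k/d_k$ grows exponentially. Kaneko and Tsumura also conjectured that every multiple zeta value is a $\Q$-linear combination of multiple $T$-values. We do not prove this inclusion.

Theorem \ref{main} comes from a bound in each depth. Let $\gr_r^{\mathcal{D}}\mathcal{T}^{\m}_k$ be the space spanned by the motivic multiple $T$-values of weight $k$ and depth $r$, taken modulo all motivic alternating multiple zeta values of depth less than $r$. For two power series, $f\succeq g$ means that $f-g$ has non-negative coefficients.

\begin{Thm}\label{dep}
One has
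\[
\sum_{k,r\geq 0}\dim_{\Q}\big(\gr_r^{\mathcal{D}}\mathcal{T}^{\m}_k\big)\,s^rt^k\;\succeq\;\frac{Q(s,t)}{2-P(s,t)}.
\]
In particular, $\dim_{\Q}\gr_{2n}^{\mathcal{D}}\mathcal{T}^{\m}_{4n}\geq 2^{n-1}$ for all $n\geq 1$.
\end{Thm}

So, motivically, the depth bound $k/2$ given by duality cannot be lowered when $4$ divides $k$.

The idea of the proof is as follows. Multiple $T$-values are periods of the quotient of the de Rham fundamental groupoid of $\mathbb{P}^1-\{0,\pm1,\infty\}$ by the relation $e_1+e_{-1}=0$. The motivic Lie algebra, with generators $\sigma_1,\sigma_3,\sigma_5,\dots$, does not act on this quotient. However, the products
\[
\sigma_{2n_1+1}\cdots\sigma_{2n_l+1}\,\sigma_1^l,\qquad l\geq 1,\quad 1\leq n_1\leq\cdots\leq n_l,
\]
do act on it. We compute their action explicitly and show that it generates a free associative algebra.

\section{Mixed Tate motives}

In this section we collect the facts about mixed Tate motives that we need, and we reduce the problem to a question about Lie algebras. The references are \cite{DG}, \cite{del} and \cite{gla}.

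\subsection{Mixed Tate motives over $\mathbb{Z}[\frac12]$}

The Tannakian fundamental group of the category of mixed Tate motives over $\mathbb{Z}[\frac12]$ is $\mathbb{G}_m\ltimes\mathcal{U}$, with $\mathcal{U}$ pro-unipotent. By \cite{DG}, the graded Lie algebra $\g$ of $\mathcal{U}$ is free on generators $\sigma_1,\sigma_3,\sigma_5,\dots$. We give $\sigma_{2n+1}$ weight $2n+1$ and \emph{length} $1$. Write $\g_{k,r}$ for the part of weight $k$ and length $r$.

The ring $\mathcal{A}=\mathcal{O}(\mathcal{U})$ is the graded dual of the enveloping algebra $U\g$. It is a commutative algebra, bigraded by weight and length. The exponential map identifies $\mathcal{A}$ with the polynomial algebra on the graded dual of $\g$, and the linear part of an element of $\mathcal{A}$ is its restriction to $\g\subseteq U\g$. Therefore elements of positive weight are algebraically independent as soon as their restrictions to $\g$ are linearly independent.

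\subsection{Motivic multiple $T$-values}\label{mtv}

Let $\mathcal{H}$ be the graded algebra of motivic alternating multiple zeta values \cite{gla}. It is isomorphic to a polynomial ring in one variable over $\mathcal{A}$, so it is an integral domain. The motivic iterated integral from $0$ to $1$ is a surjective homomorphism from the shuffle algebra,
\[
I^{\m}:\Q\langle e^0,e^1,e^{-1}\rangle\rightarrow\mathcal{H}.
\]
Here $e^0$ stands for $dt/t$, and $e^{\epsilon}$ stands for $dt/(\epsilon-t)$ if $\epsilon=\pm1$. The depth of a word is its number of letters $e^{\pm1}$, and $\mathcal{D}_r\mathcal{H}$ is spanned by the images of the words of depth at most $r$.

For $\mathbf{k}=(k_1,\dots,k_r)$ with $k_r\geq 2$, put
\[
W(\mathbf{k})=(e^1-e^{-1})(e^0)^{k_1-1}\cdots(e^1-e^{-1})(e^0)^{k_r-1},\qquad T^{\m}(\mathbf{k})=I^{\m}\big(W(\mathbf{k})\big).
\]
The period of $T^{\m}(\mathbf{k})$ is $T(\mathbf{k})$. We allow the empty index, with $T^{\m}(\emptyset)=1$. These elements span a graded subalgebra $\mathcal{T}^{\m}=\bigoplus_k\mathcal{T}^{\m}_k$ of $\mathcal{H}$, and their shuffle product formula is homogeneous in both weight and depth.

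\subsection{Motivic Galois action}\label{mga}

Let $\mathbb{L}\subseteq\Q\langle e_0,e_1,e_{-1}\rangle$ be the free Lie algebra on the letters dual to $e^0,e^1,e^{-1}$. Let $\tau$ be the automorphism which fixes $e_0$ and exchanges $e_1$ and $e_{-1}$. For $\psi\in\mathbb{L}$, define a derivation $D_\psi$ of $\Q\langle e_0,e_1,e_{-1}\rangle$ by
\[
D_\psi(e_0)=0,\qquad D_\psi(e_1)=[e_1,\psi],\qquad D_\psi(e_{-1})=[e_{-1},\tau\psi].
\]
The Ihara bracket on $\mathbb{L}$ is
\[
\{\psi,\varphi\}=[\psi,\varphi]+D_\psi(\varphi)-D_\varphi(\psi).
\]
It is homogeneous in weight and depth, and $[D_\psi,D_\varphi]=D_{\{\psi,\varphi\}}$.

The action of $\mathcal{U}$ on the canonical de Rham path from $0$ to $1$ gives a homomorphism of graded algebras $\pi:\mathcal{H}\rightarrow\mathcal{A}$ and a homomorphism of graded Lie algebras $i:\g\rightarrow(\mathbb{L},\{\,,\,\})$. They have the following properties (Section 5 of \cite{DG} and Section 3 of \cite{del}).

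\smallskip
\noindent (a) For every word $w$ and every $\varphi\in\g$, one has $\langle\pi I^{\m}(w),\varphi\rangle=\langle w,i(\varphi)\rangle$.

\noindent (b) The elements of $\pi(\mathcal{D}_r\mathcal{H})$ have no components of length greater than $r$.

\noindent (c) The generators can be normalized so that $i(\sigma_1)=e_{-1}$ and, for $n\geq 1$,
\[
i(\sigma_{2n+1})=(1-2^{2n})\,\ad(e_0)^{2n}e_{-1}+2^{2n}\,\ad(e_0)^{2n}e_1+(\text{terms of depth}\geq 2).
\]

\noindent Conventions in the literature differ by signs, which affect none of the ranks below. The normalization (c) is the one in Section 2.3 of \cite{li}.

Following Brown \cite{depth} and, in the cyclotomic case, Deligne \cite{del} and Li \cite{li}, we only use the depth-graded action. Let
\[
\ib:\g\rightarrow(\mathbb{L},\{\,,\,\})
\]
be the homomorphism which sends each $\sigma_{2n+1}$ to the depth one part of $i(\sigma_{2n+1})$. For $\varphi\in\g_{k,r}$, the element $\ib(\varphi)$ is the depth $r$ part of $i(\varphi)$.

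We change letters by
\[
a=e_0,\qquad x=\frac{e_1-e_{-1}}{2},\qquad y=\frac{e_1+e_{-1}}{2}.
\]
Then $\tau x=-x$, $\tau y=y$ and
\begin{equation}\label{gen}
\ib(\sigma_{2n+1})=\ad(a)^{2n}y+(2^{2n+1}-1)\,\ad(a)^{2n}x,\qquad n\geq 1.
\end{equation}
Since $D_{e_1}=0$, we also have
\begin{equation}\label{one}
D_{\ib(\sigma_1)}=2D_y,\qquad D_y(a)=D_y(y)=0,\qquad D_y(x)=[x,y].
\end{equation}

Put $F=\Q\langle a,x\rangle$, and let
\[
q:\Q\langle a,x,y\rangle\rightarrow F
\]
be the homomorphism which sets $y=0$. The depth of a word in $F$ is its degree in $x$. As $q(e_{\pm1})=\pm x$, the pairing $\langle W(\mathbf{k}),\psi\rangle$ is the coefficient of $xa^{k_1-1}\cdots xa^{k_r-1}$ in $q(\psi)$. Define
\[
\rho_{k,r}=\dim_{\Q}\,q\big(\ib(\g_{k,r})\big),\qquad R(s,t)=\prod_{k\geq 2,\;r\geq 1}(1-s^rt^k)^{-\rho_{k,r}}.
\]

\begin{prop}\label{red}
One has
\[
\sum_{k,r}\dim_{\Q}\big(\gr_r^{\mathcal{D}}\mathcal{T}^{\m}_k\big)s^rt^k\succeq R(s,t),\qquad
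\sum_k\dim_{\Q}\big(\mathcal{T}^{\m}_k\big)t^k\succeq\frac{R(1,t)}{1-t^2}.
\]
\end{prop}

\begin{proof}
For an index $\mathbf{k}$ of weight $k$ and depth $r$, let $[\mathbf{k}]\in\mathcal{A}$ be the length $r$ component of $\pi T^{\m}(\mathbf{k})$. Let $G_{k,r}$ be the span of these elements. By (b) and the shuffle product formula, $G=\bigoplus G_{k,r}$ is a bigraded subalgebra of $\mathcal{A}$. By (a), the value of $[\mathbf{k}]$ on $\varphi\in\g_{k,r}$ is the coefficient of $xa^{k_1-1}\cdots xa^{k_r-1}$ in $q(\ib(\varphi))$.

Order the letters by $x<a$. The lexicographically smallest word in a non-zero homogeneous Lie polynomial is a Lyndon word (Chapter 5 of \cite{reu}). In weight at least $2$, such a word begins with $x$ and ends with $a$, so it corresponds to an index $\mathbf{k}$ with $k_r\geq 2$. Hence, for $k\geq 2$, the restrictions of the elements of $G_{k,r}$ to $\g_{k,r}$ form a space of dimension $\rho_{k,r}$.

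In each $G_{k,r}$ with $k\geq2$, choose $\rho_{k,r}$ elements whose restrictions are linearly independent. Taken together, these elements are algebraically independent. Thus
\[
\sum_{k,r}\dim(G_{k,r})\,s^rt^k\succeq R(s,t).
\]
By (b), the length $r$ component of $\pi$ vanishes on $\mathcal{D}_{r-1}\mathcal{H}$. So it maps $\gr_r^{\mathcal{D}}\mathcal{T}^{\m}_k$ onto $G_{k,r}$, which proves the first inequality.

The associated graded space of $\pi(\mathcal{T}^{\m}_k)$ for the increasing length filtration contains $\bigoplus_rG_{k,r}$. Next, $\pi T^{\m}(2)=0$ by (b), because the weight $2$ part of $\mathcal{A}$ has length $2$. On the other hand, $T^{\m}(2)\neq 0$, because its period is positive. Multiplication by $T^{\m}(2)$ therefore embeds $\mathcal{T}^{\m}_{k-2}$ in $\mathcal{T}^{\m}_k\cap\ker\pi$. It follows that
\[
\dim\mathcal{T}^{\m}_k\geq\dim\mathcal{T}^{\m}_{k-2}+\sum_r\dim G_{k,r},
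\]
and this gives the second inequality.
\end{proof}

\section{Main results}\label{mainsection}

In this section, we first construct an algebra of operators on $F$ whose size is controlled by the numbers $\rho_{k,r}$. We then exhibit a free subalgebra of it, and deduce Theorem \ref{dep}.

Give $\sigma_1$ \emph{charge} $1$, and give $\sigma_3,\sigma_5,\dots$ charge $-1$. This defines a $\mathbb{Z}$-grading on $\g$ and on $U\g$. Denote the parts of charge zero by $\g^0$ and $(U\g)^0$. The grading is analogous to the degree in the momenta on the Lie algebra of classical mechanics of McLachlan and Ryland \cite{MR}, with $\sigma_1$ in the role of the kinetic energy. A non-zero homogeneous element of charge zero has even length and even weight.

The algebra $U\g$ acts on $\Q\langle a,x,y\rangle$, with $\varphi\in\g$ acting as $D_{\ib(\varphi)}$.

\begin{lem}\label{charge}
$(i)$ The action of $(U\g)^0$ preserves $\ker q$, and so induces an action on $F$.

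\noindent $(ii)$ Let $\mathcal{E}$ be the image of $(U\g)^0$ in $\mathrm{End}_{\Q}(F)$, and let $\mathcal{E}_{k,r}$ be the part which raises the weight by $k$ and the depth by $r$. Then
\[
\prod_{\substack{k\geq 2\ \mathrm{even}\\ r\geq 1}}(1-s^rt^k)^{-\rho_{k,r}}\;\succeq\;\sum_{k,r}\dim_{\Q}(\mathcal{E}_{k,r})\,s^rt^k.
\]
\end{lem}

\begin{proof}
Let $J=\ker q$ be the two-sided ideal generated by $y$, and let $J^j$ be the whole algebra for $j\leq 0$. Every derivation maps $J^j$ into $J^{j-1}$. By \eqref{one}, $\sigma_1$ maps $J^j$ into $J^{j+1}$. Hence an element of $U\g$ of charge $c$ maps $J^j$ into $J^{j+c}$ for all $j\in\mathbb{Z}$. This proves $(i)$.

Choose a homogeneous basis of $\g$ and order it by decreasing charge. By the Poincar\'e--Birkhoff--Witt theorem, $(U\g)^0$ is spanned by the ordered monomials of total charge zero. In such a monomial, either all factors have charge zero, or the leftmost factor has positive charge. In the second case the image of the operator lies in $J$, so it acts as zero on $F$. Therefore $\mathcal{E}$ is generated by the image $\mathfrak{e}$ of $\g^0$, and it is a bigraded quotient of $U\mathfrak{e}$.

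Since $q(e_1)=x$, an element $\varphi\in\g^0$ acts on $F$ as the derivation
\[
a\mapsto 0,\qquad x\mapsto\big[x,q(\ib(\varphi))\big].
\]
So the part of $\mathfrak{e}$ of weight $k$ and depth $r$ has dimension at most $\rho_{k,r}$, and it vanishes for odd $k$. The Poincar\'e--Birkhoff--Witt theorem for $\mathfrak{e}$ now gives $(ii)$.
\end{proof}

Let $z_1,z_2,\dots$ be commuting variables. All identities between power series in these variables are understood coefficient by coefficient.

\begin{Def}
Put
\[
h=\sum_{n\geq 1}z_n\,\ad(a)^{2n}x,\qquad \mu=[x,h].
\]
Let $\theta:F\rightarrow F[[z_1,z_2,\dots]]$ be the algebra homomorphism with
\[
\theta(a)=a,\qquad\theta(x)=e^{-\mu}\,x\,e^{\mu}.
\]
For a non-empty finite multiset $S=\{n_1,\dots,n_l\}$ of positive integers, let $B_S\in\mathrm{End}_{\Q}(F)$ be the coefficient of $z_{n_1}\cdots z_{n_l}$ in $\theta$. We write $\#S=l$.
\end{Def}

\begin{lem}\label{inE}
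The operator $B_S$ belongs to $\mathcal{E}_{k,r}$, where $k=\sum_{n\in S}(2n+2)$ and $r=2\,\#S$.
\end{lem}

\begin{proof}
Put
\[
\psi=\sum_{n\geq 1}\frac{z_n}{2^{2n+1}-1}\,\ib(\sigma_{2n+1}).
\]
By \eqref{gen}, $q(\psi)=h$ and $q(\tau\psi)=-h$. Hence
\[
q\big(D_\psi(y)\big)=\tfrac12\,q\big([e_1,\psi]+[e_{-1},\tau\psi]\big)=[x,h]=\mu.
\]

Let $f=f(a,x)\in F$. By \eqref{one}, $D_y^l(f)/l!$ is the part of $f(a,e^{-y}xe^{y})$ of degree $l$ in $y$. Now take a word $g$ in $a,x,y$ with exactly $l$ letters $y$, and expand $D_\psi^l(g)$ by the Leibniz rule. A term is killed by $q$ unless every $y$ is differentiated. In that case each $y$ is differentiated exactly once, and no other letter is. So $q(D_\psi^l(g))/l!$ is obtained from $g$ by substituting $\mu$ for $y$. Consequently
\[
\theta(f)=\sum_{l\geq 0}\frac{1}{(l!)^2}\,q\big(D_\psi^lD_y^l(f)\big).
\]
Each coefficient of $D_\psi^lD_y^l$ is the action of an element of $(U\g)^0$, so $B_S\in\mathcal{E}$. Finally, the coefficient of $z_n$ in $\mu$ has weight $2n+2$ and depth $2$.
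\end{proof}

To separate products of the operators $B_S$, we pass to a small subquotient of $F$. Let $F^{\mathrm{ev}}\subseteq F$ be spanned by the words of even depth. By grouping the letters $x$ in consecutive pairs, we see that $F^{\mathrm{ev}}$ is the free associative algebra on
\[
a\qquad\text{and}\qquad w_n=xa^nx,\quad n\geq 0.
\]
Let $F^+$ be the two-sided ideal of $F^{\mathrm{ev}}$ generated by all the $w_n$. Let $I$ be the two-sided ideal of $F^{\mathrm{ev}}$ generated by $w_0$ and $aF^+$. The words
\begin{equation}\label{basis}
w_{n_1}\cdots w_{n_p}\,a^m,\qquad p,m\geq 0,\quad n_1,\dots,n_p\geq 1,
\end{equation}
form a basis of $F^{\mathrm{ev}}/I$. Put
\[
\alpha=\sum_{n\geq 1}z_nw_{2n},\qquad
\beta=\sum_{n\geq 1}z_n\sum_{j=1}^{2n}(-1)^j\binom{2n}{j}w_{2n-j}\,a^j.
\]

\begin{lem}\label{formula}
The operators $B_S$ preserve $F^{\mathrm{ev}}$ and $I$. For $p\geq 1$, one has
\[
\theta(w_{n_1}\cdots w_{n_p}a^m)\equiv
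e^{-\alpha}\,w_{n_1}\,e^{-2\alpha}\,w_{n_2}\cdots e^{-2\alpha}\,w_{n_p}\,e^{-\alpha}\,(1+\beta)\,a^m \pmod I.
\]
\end{lem}

\begin{proof}
The coefficients of $\mu$ have depth $2$, so the $B_S$ preserve $F^{\mathrm{ev}}$ and $F^+$. They preserve $I$ because $\theta(a)=a$ and $\theta(w_0)=e^{-\mu}w_0e^{\mu}$.

From $\ad(a)^{2n}x=\sum_j(-1)^j\binom{2n}{j}a^{2n-j}xa^j$ we get
\[
xh=\alpha+\beta,\qquad hx\equiv\alpha,\qquad\mu\equiv\beta\pmod I.
\]
Every word of $\beta$ lies in $F^+$ and ends with $a$. Hence
\begin{equation}\label{kill}
\beta F^+\equiv 0,\qquad e^{\pm\mu}\equiv 1\pm\beta\pmod I.
\end{equation}

Next, in $F$ we have
\[
x\mu=w_0h-(xh)x,\qquad -\mu x=hw_0-x(hx).
\]
By induction on $l$, it follows that
\[
x\mu^l\equiv(-xh)^lx\pmod{F^{\mathrm{ev}}w_0F},\qquad
(-\mu)^lx\equiv x(-hx)^l\pmod{Fw_0F^{\mathrm{ev}}}.
\]
A word of even depth in $F^{\mathrm{ev}}w_0F$ or in $Fw_0F^{\mathrm{ev}}$ lies in $F^{\mathrm{ev}}w_0F^{\mathrm{ev}}\subseteq I$. Together with \eqref{kill}, this gives
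\[
x\,e^{\mu}a^ne^{-\mu}\,x\equiv e^{-xh}\,w_n\,e^{-hx}\equiv e^{-\alpha}\,w_n\,e^{-\alpha}\pmod I.
\]
Therefore
\[
\theta(w_n)=e^{-\mu}\big(x\,e^{\mu}a^ne^{-\mu}\,x\big)e^{\mu}\equiv e^{-\alpha}\,w_n\,e^{-\alpha}(1+\beta)\pmod I.
\]
Multiply these congruences for $n=n_1,\dots,n_p$. By \eqref{kill}, every factor $1+\beta$ except the last one can be replaced by $1$.
\end{proof}

We can now prove the key statement.

\begin{Thm}\label{free}
The operators $B_S$, where $S$ runs over the non-empty finite multisets of positive integers, freely generate an associative subalgebra of $\mathcal{E}$.
\end{Thm}

\begin{proof}
For a sequence $\mathbf{S}=(S_1,\dots,S_p)$ of such multisets, with $p\geq 0$, put
\[
B_{\mathbf{S}}=B_{S_p}\cdots B_{S_1},\qquad N(\mathbf{S})=\sum_{i=1}^p\#(S_i+\cdots+S_p),
\]
where $+$ is the sum of multisets. We show that the elements $B_{\mathbf{S}}(w_2)$ are linearly independent in $F^{\mathrm{ev}}/I$.

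Call $w_{2n}$ an \emph{even letter} and $w_{2n-1}$ an \emph{odd letter}, and give both of them the \emph{label} $n$. By Lemma \ref{formula}, $B_S$ sends a word \eqref{basis} containing at least one letter $w_n$ to a linear combination of words, each of which is obtained as follows.
\begin{itemize}
\item Some even letters $w_{2n}$ are inserted, anywhere to the left of $a^m$. Each of them contributes a sign $-1$.
\item Then at most one factor $w_{2n-j}a^j$, with $j\geq 1$, is placed immediately to the left of $a^m$. We say that this factor is \emph{appended}. It contributes a sign $(-1)^j$.
\end{itemize}
The integers $n$ used in these two steps form the multiset $S$. Apart from the stated signs, all coefficients are positive.

For $S=\{n_1\leq\cdots\leq n_l\}$, put
\[
v(S)=w_{2n_1}\cdots w_{2n_{l-1}}\,w_{2n_l-1},
\]
and for $\mathbf{S}=(S_1,\dots,S_p)$ put
\[
v(\mathbf{S})=w_2\,v(S_1)\cdots v(S_p)\,a^p.
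\]
Let $\mathbf{S}'=(S'_1,\dots,S'_{p'})$ with $p'\leq p$. Consider one way of producing $v(\mathbf{S})$ from $w_2$ by applying $B_{S'_1},\dots,B_{S'_{p'}}$ in turn.

The word $v(\mathbf{S})$ has $p$ odd letters, and an odd letter can only come from an appended factor. Hence $p'=p$, and each of the $p$ operators appends an odd letter. Since the exponent of $a$ is $p$, each appended factor has $j=1$. So the labels of the letters created by the $i$-th operator form the multiset $S'_i$, and the contribution to the coefficient of $v(\mathbf{S})$ has sign
\begin{equation}\label{sign}
(-1)^{\#S'_1+\cdots+\#S'_p}.
\end{equation}

The $i$-th odd letter from the left is the one appended by the $i$-th operator. At that moment only a power of $a$ stands to its right. So, for $i\geq 2$, all the letters of $v(S_i)\cdots v(S_p)$ are created by the $i$-th or later operators. This shows that
\[
S_i+\cdots+S_p\subseteq S'_i+\cdots+S'_p,\qquad 2\leq i\leq p.
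\]
For $i=1$ the two sides are equal, as one sees by counting the labels of all letters. It follows that $N(\mathbf{S}')\geq N(\mathbf{S})$. If equality holds, then all these inclusions are equalities, and so $\mathbf{S}'=\mathbf{S}$.

For $\mathbf{S}'=\mathbf{S}$, the word $v(\mathbf{S})$ can be produced by letting the $i$-th operator create the letters of $v(S_i)$. By \eqref{sign} there is no cancellation. So $v(\mathbf{S})$ has a non-zero coefficient in $B_{\mathbf{S}}(w_2)$.

Now suppose that $\sum c_{\mathbf{S}}B_{\mathbf{S}}(w_2)\equiv 0$ is a non-trivial finite relation. Among the sequences with $c_{\mathbf{S}}\neq 0$, take those with the largest $p$, and among these choose $\mathbf{S}$ with $N(\mathbf{S})$ maximal. Then $v(\mathbf{S})$ occurs in $B_{\mathbf{S}}(w_2)$ and in no other term of the relation. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dep}]
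By Lemma \ref{inE}, the generating series of the operators $B_S$ by depth and weight is $P(s,t)-1$. So Theorem \ref{free} gives
\[
\sum_{k,r}\dim(\mathcal{E}_{k,r})\,s^rt^k\succeq\frac{1}{2-P(s,t)}.
\]
By \eqref{gen}, $\rho_{2n+1,1}=1$ for all $n\geq 1$. Using this for the odd weights and Lemma \ref{charge} for the even weights, we obtain
\begin{equation}\label{Rbound}
R(s,t)\succeq\frac{Q(s,t)}{2-P(s,t)}.
\end{equation}
The first statement now follows from Proposition \ref{red}. For the second one, put $u=s^2t^4$ and keep only the first factor of $P$. This gives
\[
\frac{Q(s,t)}{2-P(s,t)}\succeq\frac{1}{2-(1-u)^{-1}}=1+\sum_{n\geq 1}2^{n-1}u^n.\qedhere
\]
\end{proof}

\section{Calculations of the lower bound}

In this section, we compare $b_k$ with $d_k$ and estimate its growth, which completes the proof of Theorem \ref{main}. We then give examples in low weight.

\begin{prop}\label{comp}
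$(i)$ One has
\[
\sum_{k\geq 0}b_kt^k\succeq\frac{1}{(1-t^4)(1-t^2-t^3)}.
\]
$(ii)$ There is a constant $c>0$ such that $b_k\geq c\cdot 1.36^k$ for all $k\geq 2$.
\end{prop}

\begin{proof}
$(i)$ Counting only the multisets $\{n\}$ and $\{1,n\}$, with $n\geq 1$, we get
\[
P(1,t)-1\succeq\frac{t^4+t^8}{1-t^2}.
\]
Hence
\[
\frac{1}{(1-t^2)(2-P(1,t))}\succeq\frac{1}{1-t^2-t^4-t^8}
=\frac{1}{(1+t^2)(1-t^2-t^3)(1-t^2+t^3)}.
\]
We also have
\[
Q(1,t)\succeq 1+t^3+t^5+t^7+\cdots=\frac{1-t^2+t^3}{1-t^2}.
\]
All four series in these two inequalities have non-negative coefficients, so we may multiply the inequalities.

$(ii)$ Write
\[
P(1,t)=1+\sum_{j\geq 2}p_jt^{2j},\qquad\frac{1}{2-P(1,t)}=\sum_{n\geq 0}u_nt^{2n}.
\]
Then $u_0=1$ and $u_n=\sum_{j=2}^np_ju_{n-j}$ for $n\geq 1$. Since $p_j\geq 1$, we have $u_n\geq 1$ for $n\geq 2$. For $\xi=0.54$, one computes
\[
\prod_{j=2}^{8}(1-\xi^j)=0.4976\ldots<\tfrac12.
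\]
So there is an integer $M\geq 2$ with $\sum_{j=2}^Mp_j\xi^j\geq 1$. Let $c_0>0$ be the minimum of $u_n\xi^n$ for $2\leq n\leq M+1$. By the recursion and induction, $u_n\xi^n\geq c_0$ for all $n\geq 2$.

Finally, $b_{2n}\geq u_n$ and $b_{2n+3}\geq u_n$, while $b_k\geq d_k\geq 1$ for $k\geq 2$ by $(i)$. Since $\xi^{-1}>1.36^2$, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{red} and \eqref{Rbound} give $\dim\mathcal{T}^{\m}_k\geq b_k$. The remaining statements are Proposition \ref{comp}.
\end{proof}

\begin{ex}
In weight $4$, Lemma \ref{formula} gives
\[
B_{\{1\}}(w_2)\equiv-2w_2^2-2w_2w_1a\pmod I.
\]
There are two products of weight $8$ and depth $4$, and they give
\[
\begin{split}
B_{\{1,1\}}(w_2)&\equiv 2w_2^3+4w_2^2w_1a,\\
B_{\{1\}}B_{\{1\}}(w_2)&\equiv 8w_2^3+10w_2^2w_1a+2w_2w_1w_2a+4w_2w_1^2a^2.
\end{split}
\]
The corresponding words $v(\mathbf{S})$ are $w_2^2w_1a$ and $w_2w_1^2a^2$, and their coefficients form a triangular matrix. This is the case $n=2$ of the last statement of Theorem \ref{dep}.
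\end{ex}

\begin{ex}
The following table compares $d_k$ and $b_k$ with the conjectural dimensions $d_k^T$ of $\mathcal{T}_k$ found numerically in \cite{KT}.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccccccccccc}
k&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
d_k&1&0&1&1&1&2&2&3&4&5&7&9&12&16&21&28\\
b_k&1&0&1&1&2&2&4&4&8&8&15&15&30&28&55&54\\
d_k^T&1&0&1&1&2&2&4&5&9&10&19&23&42&49&91&110
\end{array}
\]
\end{ex}

\begin{rem}
The table indicates that $b_k$ is the exact dimension for $k\leq 6$, but not beyond. The proof uses no element of $\g$ of even weight and non-zero charge, such as $[\sigma_3,\sigma_5]$, and in odd weight it uses only the generators.
\end{rem}

\end{document}
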